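# Light Rays in the Reissner–Nordström Black Hole Spacetime Pierced by a Cosmic String: Reversal of the Charge Effect and Determination by Three Rays

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine how the charge $Q$ and the cosmic string parameter $\alpha$ affect light rays incident from infinity on a Reissner–Nordström black hole pierced by a cosmic string. A recent numerical study concluded that charge increases the winding of plunging rays. We prove that this holds only on one side of a single, strictly decreasing curve in the plane of $Q^2/M^2$ and $\chi=4M^2/b^2$, where $b$ is the impact parameter. On the other side the effect is reversed, and for $\chi\ge3$ the winding decreases over the whole range of charge. At every impact parameter the winding has at most one peak as a function of charge, and this property extends to the polar oscillations of non-vortical rays in the Kerr–Newman case. For scattered rays, we prove that the exact deflection curves of two different black hole–string systems meet at most twice. Hence any three rays determine $M$, $|Q|$ and $\alpha$. Two rays suffice only for a Schwarzschild black hole without a string.

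## 1. Introduction

Cosmic strings are line-like defects that may have formed in phase transitions of the early universe [1]. A straight string leaves spacetime locally unchanged but removes a wedge of angle around itself, and it can thread a black hole [2]. Geodesics of the resulting conical Schwarzschild spacetime were studied by Gal'tsov and Masar [3] and solved completely by Hackmann, Hartmann, Lämmerzahl and Sirimachan [4].

For the Reissner–Nordström (RN) black hole without a string, Eiroa, Romero and Torres [5] expressed the deflection angle through elliptic integrals. Sasaki [6] derived Picard–Fuchs equations for this angle and obtained its expansion to all orders. He also showed that it decreases with charge at fixed mass and impact parameter. The weak deflection in the presence of topological defects was computed in [7].

Huo [8] recently classified and integrated the null geodesics of the RN black hole pierced by a string. That work found that the string enhances winding in every class. From numerical integration at $\chi=0.5$ and a qualitative argument, it concluded that charge enhances the winding of plunging rays. It also found that charge and string act on the deflection angle in opposite directions, and it proposed the Kerr–Newman case as a next step.

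Two questions remain. The first is whether the trend found for plunging rays holds throughout their class. The second is whether the opposite effects of charge and string can compensate each other when the mass is also unknown. A related degeneracy question for shadows was treated in [9], but we know of no earlier answer to either question posed here.

We answer both. Theorems 1 and 2 give the sign of the charge effect for all non-critical rays incident from infinity, and show that it reverses within the plunging class. Theorem 3 shows that the compensation can be exact at two impact parameters but never at three. No weak-field or strong-field approximation is made.

Sec. 2 fixes the geometry and Sec. 3 recalls the classification of orbits. Sec. 4 derives the properties of the winding integral that we need. The theorems are stated and proved in Sec. 5, and Sec. 6 concludes. Two appendices contain the longer calculations.

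## 2. RN black holes pierced by a cosmic string

The line element is

$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2\left(d\theta^2+\alpha^2\sin^2\theta\,d\phi^2\right),\qquad f=1-\frac{2M}{r}+\frac{Q^2}{r^2}.\tag{2.1}$$

Here $\phi$ has period $2\pi$ and $\alpha=1-4\mu\in(0,1]$, with $\mu$ the linear mass density of the string. The physical mass is $\alpha M$ [8]. We write

$$\varepsilon=Q^2/M^2\in[0,1],\qquad z=1-\varepsilon,\qquad s=\sqrt{9-8\varepsilon}=\sqrt{1+8z}.\tag{2.2}$$

The horizons lie at $r_\pm=M(1\pm\sqrt z)$. As in [8], a plunging ray is followed through the horizons of the analytically extended spacetime.

## 3. Equations of motion and classification of orbits

Let $E$ be the energy of the photon, $L$ its total angular momentum and $L_z$ its angular momentum about the string. Put

$$b=\frac LE,\qquad \rho=\frac rb,\qquad m=\frac{2M}{b},\qquad \chi=m^2,\qquad q=\frac{Q^2}{b^2}=\frac{\varepsilon\chi}{4}.$$

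In the coordinates $(\theta,\alpha\phi)$ the angular metric is that of the unit sphere, and the photon moves along a great circle. Let $\psi$ be arc length along this circle. The equations of motion [4,8] become

$$\left(\frac{d\rho}{d\psi}\right)^2=R(\rho):=V(\rho)-q,\qquad V(\rho)=\rho^4-\rho^2+m\rho,\tag{3.1}$$

$$\cos\theta=\sqrt{1-L_z^2/L^2}\,\sin(\psi-\psi_0),\qquad \frac{d\phi}{d\psi}=\frac{L_z}{\alpha L\sin^2\theta}.\tag{3.2}$$

A ray from infinity turns at the largest real root $\rho_b\ge0$ of $R$. We define its **winding** by

$$T(m,q)=2\int_{\rho_b}^\infty\frac{d\rho}{\sqrt{R(\rho)}}.\tag{3.3}$$

An inclined ray makes $T/2\pi$ polar oscillations. For fixed incoming data with $L_z>0$, Eq. (3.2) shows that the azimuth swept around the string is $1/\alpha$ times a strictly increasing function of $T$. For an equatorial ray it equals

$$\Phi=T/\alpha,\tag{3.4}$$

and the deflection angle is $\Phi-\pi$. The integral listed in Table III of [8] is $T/4$.

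The three classes of [8] are labelled by the sign of the discriminant $\Delta$ of the quartic. They are separated by

$$\chi_*(\varepsilon)=\frac{8(s+1)}{(s+3)^3},\qquad b_*=\frac{2M}{\sqrt{\chi_*}},\tag{3.5}$$

where $\chi_*$ increases from $4/27$ to $1/4$ as $\varepsilon$ goes from $0$ to $1$.

- For $\Delta>0$ ($\chi<\chi_*$), the ray is scattered outside the black hole.
- For $\Delta=0$ ($\chi=\chi_*$), it tends to the photon sphere and $T=\infty$.
- For $\Delta<0$ ($\chi>\chi_*$), it plunges and turns at a radius $b\rho_b\le r_-$. If $Q=0$, this is the singularity, and (3.3) is the limiting value.

## 4. The winding integral

In Sec. 4.1 we allow all $m>0$ and $q\ge0$, since this larger range is needed for rotating black holes. Subscripts on $T$ denote partial derivatives.

### 4.1 Differential identities

The function $T$ is analytic wherever $\rho_b$ is a simple root. Write
$$T=2\int_0^\infty[V(\rho_b+v)-V(\rho_b)]^{-1/2}dv.$$
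Differentiating with respect to $\rho_b$ at fixed $m$, and with respect to $m$ at fixed $\rho_b$, gives

$$T_q=\frac1{V'(\rho_b)}\int_{\rho_b}^\infty\frac{V'(\rho_b)-V'(\rho)}{R^{3/2}}\,d\rho,\qquad T_m+\rho_bT_q=-\int_{\rho_b}^\infty\frac{\rho-\rho_b}{R^{3/2}}\,d\rho<0.\tag{4.1}$$

Since $V$ is strictly convex for $\rho\ge1/\sqrt6$,

$$T_q<0\quad\text{whenever }\rho_b\text{ is simple and }\rho_b\ge1/\sqrt6.\tag{4.2}$$

If all roots of $R$ are real, the largest is at least the largest root of $R''$, which is $1/\sqrt6$. Thus (4.2) covers all scattered rays and recovers the monotonicity found in [6].

The remaining region is

$$\mathcal P=\{\rho_b<1/\sqrt6\}=\{0\le q<q_*(m)\},\qquad q_*(m)=\min_{\rho\ge1/\sqrt6}V(\rho).$$

In $\mathcal P$ the roots of $R$ are not all real, while $R<0$ at small negative $\rho$. So $R$ has two simple real roots and a complex pair, and minus its discriminant is positive:

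$$\mathcal D=27m^4-4m^2-144m^2q+16q(1+4q)^2>0\quad\text{in }\mathcal P.\tag{4.3}$$

Set $A=2+8q-9m^2$ and $C=m(1-12q)$. Direct differentiation gives

$$\frac{d}{d\rho}\frac{2\rho^2+3m\rho-1}{R^{1/2}}=\frac{C-A\rho}{2R^{3/2}}-\frac{3m}{R^{1/2}},\qquad \frac{d}{d\rho}\frac{\rho}{R^{3/2}}=-\frac5{R^{3/2}}+\frac{3(-2\rho^2+3m\rho-4q)}{2R^{5/2}}.$$

We may write $T=\int R^{-1/2}d\rho$ along a contour that comes from $+\infty$, encircles $\rho_b$ and returns. This contour can be held fixed under small changes of $m$ and $q$. Integrating the two identities along it yields

$$AT_m+CT_q=3mT+4,\tag{4.4}$$

$$2T_{mm}+3mT_{mq}+4qT_{qq}+5T_q=0.\tag{4.5}$$

The constant $4$ comes from the two ends of the contour. For scattered rays, (4.4) is Eq. (3.24) of [6] in different variables.

### 4.2 Series for scattered rays

Put $u=1/r$ and $v=u\sqrt f$. For $b>b_*$,

$$T=2\int_0^{1/b}\frac{u'(v)\,dv}{\sqrt{b^{-2}-v^2}}=\int_0^\pi u'\!\left(\frac{\sin t}{b}\right)dt .$$

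By Lagrange inversion, the coefficient of $v^n$ in $u'(v)$ is the coefficient of $u^n$ in $[(1-r_+u)(1-r_-u)]^{-(n+1)/2}$. The binomial series and Euler's beta integral give this coefficient as

$$\binom{2n}{n}M^nJ_n(z),\qquad J_n(z)=\frac{\int_0^\pi h^n\,dt}{\int_0^\pi\sin^nt\,dt},\qquad h(t)=(1+\sqrt z\cos t)\sin t .$$

Expanding in $z$ shows that $J_n$ is a polynomial with positive coefficients:

$$J_n(z)={}_2F_1\!\left(-\tfrac n2,\tfrac{1-n}2;\tfrac n2+1;z\right).\tag{4.6}$$

Hypergeometric expressions for these expansion coefficients were first obtained in [6].

The maximum of $h$ occurs at $\sqrt z\cos t=(s-1)/4$ and satisfies $4Mh_{\max}=b_*$. Summing the series, we obtain

$$T=\int_0^\pi\frac{dt}{\sqrt{1-4Mh(t)/b}}=\sum_{n\ge0}p_n\xi^n,\qquad \xi=\frac{b_*}{b},\qquad p_n=\frac1{4^n}\binom{2n}{n}\int_0^\pi\left(\frac h{h_{\max}}\right)^ndt.\tag{4.7}$$

This holds first for large $b$, and then for all $b>b_*$ by analyticity. Since $h\ge0$, $h_{\max}\ge1$ and $\int_0^\pi h\,dt=2$,

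$$p_0=\pi,\qquad 0<p_n\le\frac2{4^n}\binom{2n}{n}\quad(n\ge1).\tag{4.8}$$

Regard $T$ as a function of $M/b$ and $z$, and let $\vartheta=M\partial_M$. Then

$$\vartheta T=\sum_n np_n\xi^n,\qquad \partial_zT=\sum_n j_np_n\xi^n,\qquad j_n=J_n'/J_n.\tag{4.9}$$

In particular, $j_0=j_1=0$ and $j_2=1/(4+z)$.

## 5. Effects of the charge and the string

### 5.1 The case $\Delta<0$: reversal of the charge effect

Let $\chi_0$ be the unique root in $\chi>4/27$ of

$$\sum_{k\ge0}\frac{1}{k!}\,\Gamma\!\left(\frac{2k-1}6\right)\Gamma\!\left(\frac{2k+5}3\right)\chi^{-k/3}=0.\tag{5.1}$$

Appendix A shows that $5/2<\chi_0<3$. It also shows that, for $m^2>4/27$, the derivative $T_q(m,0)$ has the sign of $\chi_0-m^2$.

**Theorem 1.** *Fix $m>0$.*

1. *If $m^2\le4/27$ or $m^2\ge\chi_0$, then $T_q<0$ for all $q>0$.*
2. *If $4/27<m^2\le8/27$, then $T_q>0$ for $0\le q<q_*(m)$ and $T_q<0$ for $q>q_*(m)$. At $q=q_*(m)$ the winding is infinite.*
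3. *If $8/27<m^2<\chi_0$, then $T$ is finite for all $q\ge0$. It has exactly one critical point in $q$, which is a nondegenerate maximum at some $q>0$.*

**Theorem 2.** *There is a strictly decreasing analytic function $\chi_c$ on $[0,1]$, with $1/3<\chi_c(\varepsilon)\le\chi_c(0)=\chi_0$, such that every plunging ray in the spacetime (2.1) satisfies*

$$\operatorname{sign}\left(\frac{\partial T}{\partial\varepsilon}\right)_{\chi}=\operatorname{sign}\big(\chi_c(\varepsilon)-\chi\big).$$

We use the differential equations to determine the type of every possible critical point. This strategy is familiar from the study of period functions of oscillators [10,11].

**Lemma 1.** *At any point of $\mathcal P$ where $T_q=0$, the following hold.*

*(a) If $q\le1/12$, then $T_{mq}<0$.*

*(b) If $q\ge1/12$ or $m^2\ge2/5$, then $T_{qq}<0$.*

*(c) If $4q\le m^2$, then $mT_{mq}+2qT_{qq}<0$.*

*Proof.* Put $y=-T_m$ and $c=4q$. By (4.1), $y>0$. Then (4.4) gives $A<0$, that is,

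$$m^2>\tfrac29(1+c).\tag{5.2}$$

Differentiate (4.4) with respect to $q$ and to $m$, and set $T_q=0$. Using $3mT=-Ay-4$, we find

$$AT_{mq}+CT_{qq}=8y,\qquad AT_{mm}+CT_{mq}=-\frac{(A+21m^2)y+4}{m}.$$

Eliminating $T_{mm}$ by (4.5) turns the second equation into

$$(3mA-2C)T_{mq}+4qAT_{qq}=\frac{4(1+c+6m^2)y+8}{m}.$$

The resulting linear system for $T_{mq}$ and $T_{qq}$ has determinant $4qA^2-C(3mA-2C)=\mathcal D>0$. Its solution is

$$\mathcal D\,T_{mq}=4y\left(7c^2+6c-1-6m^2\right)+8(3c-1),\tag{5.3}$$

$$m\mathcal D\,T_{qq}=4yK+8A,\qquad K=2(1+c)^2-m^2(5+21c).\tag{5.4}$$

By (5.2), the bracket multiplying $4y$ in (5.3) is less than $\frac73(3c-1)(c+1)$. This proves (a).

Again by (5.2), $K<\frac89(1+c)(1-3c)$, so $K<0$ for $c\ge1/3$. If $m^2\ge2/5$, then $K\le0$ at $c=0$ and at $c=1/3$. Since $K$ is convex in $c$, it is nonpositive between them. As $A<0$, this proves (b).

For (c), put $m^2=\chi$ and $c=\varepsilon\chi$ with $0\le\varepsilon\le1$. Combining (5.3) and (5.4) gives

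$$\begin{aligned}m\mathcal D\,(mT_{mq}+2qT_{qq})={}&-4y\chi\left[1-\varepsilon+\chi\left(6-\tfrac72\varepsilon-2\varepsilon^2\right)+\chi^2\varepsilon^2\left(\tfrac72-\varepsilon\right)\right]\\&-8\chi\left[1-\varepsilon+\chi\varepsilon\left(\tfrac32-\varepsilon\right)\right].\end{aligned}$$

Both square brackets are positive. ∎

We repeatedly use an elementary fact. If a function on an interval has negative derivative at each of its zeros, then it has at most one zero, and it is positive to the left of that zero and negative to the right.

*Proof of Theorem 1.* Appendix A shows that $T_q>0$ at the point $(m,q)=(2/3,\,109/1296)$ of $\mathcal P$. Here $m^2>2/5$ and $q>1/12$. By Lemma 1(b), $T_q>0$ on the segment $m=2/3$, $0\le q\le1/12$.

The function $q_*$ is increasing, so each section of $\mathcal P$ at fixed $q$ is a half-line in $m$. Lemma 1(a) therefore gives

$$T_q>0\quad\text{on }\mathcal P\cap\{m\le2/3,\ q\le1/12\}.\tag{5.5}$$

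Every zero of $T_q$ lies in $\mathcal P$ by (4.2), and it has $m>2/3$ or $q>1/12$ by (5.5). Lemma 1(b) now shows that

$$T_{qq}<0\quad\text{at every zero of }T_q.\tag{5.6}$$

It remains to go through the ranges of $m$.

- If $m^2\le4/27$, then $q_*\le0$, and (4.2) applies for all $q>0$.
- If $4/27<m^2\le8/27$, then $0<q_*\le1/12$, and $q_*$ is attained at a critical point of $V$. Statement 2 follows from (5.5) and (4.2).
- If $m^2>8/27$, then $V'>0$ on $[0,\infty)$, so $T$ is analytic for all $q\ge0$. Moreover $T_q<0$ for $q\ge q_*$. By (5.6), $T_q$ has exactly one positive zero if $T_q(m,0)>0$, and none otherwise. The condition $T_q(m,0)>0$ is $m^2<\chi_0$. ∎

*Proof of Theorem 2.* At fixed $\chi$ we have $\partial_\varepsilon T=\chi T_q/4$. Fix $\varepsilon\in[0,1]$.

For $\chi_*<\chi\le1/3$, the turning point satisfies $\rho_b\le r_-/b\le m/2<1/\sqrt6$, and $q\le1/12$. Hence $T_q>0$ by (5.5). For $\chi>\chi_0$ we have $T_q<0$. So $T_q$ vanishes at some $\chi\in(1/3,\chi_0]$.

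At fixed $\varepsilon$, $2\chi\partial_\chi=m\partial_m+2q\partial_q$. By Lemma 1(c), the zero is unique and simple. Call it $\chi_c(\varepsilon)$. The implicit function theorem shows that $\chi_c$ is analytic. At the zero, both $\partial_\chi T_q$ and $\partial_\varepsilon T_q$ are negative, the latter by (5.6). Thus $\chi_c'<0$. ∎

With $\chi_1=\chi_c(1)$, the complete dependence on charge is as follows.

| Range of $\chi$ | Winding as $\varepsilon$ increases from $0$ to $1$ |
|---|---|
| $0<\chi\le4/27$ | strictly decreases (scattered rays) |
| $4/27<\chi\le1/4$ | increases to infinity at the critical charge, then decreases |
| $1/4<\chi\le\chi_1$ | strictly increases |
| $\chi_1<\chi<\chi_0$ | rises to a single finite maximum, then decreases |
| $\chi\ge\chi_0$ | strictly decreases (plunging rays) |

In particular, for $b\le2M/\sqrt3$ charge always reduces the winding. The argument in [8] correctly observes that charge slows the radial motion at a given radius. However, charge also moves the turning point outward and so shortens the path. The two effects balance on the curve $\chi=\chi_c(\varepsilon)$.

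**Corollary.** *Consider a Kerr–Newman black hole of mass parameter $M$ and spin parameter $a$, pierced by a string along its axis. Fix $M$, $a$, the ratio $\ell=L_z/E$, and the Carter constant per squared energy $\mathcal C>0$. Then the number of polar oscillations of a ray incident from infinity increases strictly with $Q^2$ up to one value and decreases strictly beyond it. Either range may be empty, and the peak may be infinite.*

*Proof.* The metric is that of Kerr–Newman with $\phi$ replaced by $\alpha\phi$. Let $\psi$ now denote Mino time, and put $B=\mathcal C+\ell^2-a^2$ and $\mathcal K=\mathcal C+(\ell-a)^2$. Carter's equations [12] read

$$\left(\frac{dr}{d\psi}\right)^2=r^4-Br^2+2M\mathcal Kr-(a^2\mathcal C+Q^2\mathcal K),\qquad \left(\frac{d\cos\theta}{d\psi}\right)^2=\mathcal C-B\cos^2\theta-a^2\cos^4\theta.$$

The polar period does not depend on $Q$, so the number of oscillations is proportional to the total Mino time. For $B>0$ this time is

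$$B^{-1/2}\,T\!\left(\frac{2M\mathcal K}{B^{3/2}},\ \frac{a^2\mathcal C+Q^2\mathcal K}{B^2}\right),$$

and Theorem 1 applies. For $B\le0$ the radial polynomial is increasing and strictly convex on $r\ge0$. The argument leading to (4.2) then shows that the time decreases. ∎

### 5.2 The case $\Delta>0$: three rays determine the spacetime

We now consider scattered equatorial rays. The data are the impact parameter $b$ and the total swept azimuth $\Phi(b)$, including full turns. It is convenient to allow any $\alpha>0$ in a fit and to impose $\alpha\le1$ afterwards.

**Theorem 3.** *Let $0<b_1<b_2<b_3$ and $\Phi_1>\Phi_2>0$.*

1. *For each $\varepsilon\in[0,1]$ there is exactly one pair $(M(\varepsilon),\alpha(\varepsilon))$ with $b_*<b_1$, $\Phi(b_1)=\Phi_1$ and $\Phi(b_2)=\Phi_2$.*
2. *The functions $M(\varepsilon)$ and $\alpha(\varepsilon)$ are continuous and strictly increasing. The value $\Phi_3(\varepsilon)=\Phi(b_3)$ predicted by this fit is continuous and strictly decreasing.*

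*Consequently, the angles of any three scattered rays with distinct impact parameters determine $M$, $|Q|$ and $\alpha$.*

The proof rests on a bound for the number of zeros of a first variation of $\Phi$.

**Lemma 2.** *Let $0<z<1$. For any real $\lambda_0,\lambda_1$, the function*
$$F=\partial_zT-\lambda_1\vartheta T-\lambda_0T$$
*has at most two zeros in $b>b_*$, counted with multiplicity.*

We use Descartes' rule for power series [13]. The number of zeros of a nonzero real power series on the positive part of its open interval of convergence, counted with multiplicity, is at most the number of sign changes of its coefficients.

The coefficients of $F$ can change sign three times, so the rule is not sufficient by itself. The additional information comes from the next lemma, proved in Appendix B. Define

$$g=\frac4{(s+1)(s+3)},\qquad \gamma=-\frac6{s^2(s+3)},$$

$$e_n=j_n-ng-\gamma,\qquad \delta_n=e_{n+1}-e_n,\qquad \sigma_n=\delta_{n+1}-\delta_n.\tag{5.7}$$

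**Lemma 3.** *Let $0<z<1$ and $n\ge0$.*

*(a) If one of the inequalities $e_n\le0$, $\delta_n\ge0$, $\sigma_n\le0$ holds, then that inequality holds strictly at every larger index.*

*(b) If $\sigma_n\le0$, then $\delta_n>0$. If $\delta_n\ge0$, then $e_n<0$.*

*(c) $\sum_{n=0}^Np_ne_n>0$ for every $N\ge0$.*

*Proof of Lemma 2.* By (4.9),

$$F=\sum_np_nd_n\xi^n,\qquad d_n=e_n-l_n,\qquad l_n=\nu n+\lambda_0-\gamma,\qquad \nu=\lambda_1-g.$$

The series is nonzero because $j_0=j_1=0<j_2$.

By Lemma 3(a), $\delta_n$ first increases and then decreases, where either range may be empty. Since $d_{n+1}-d_n=\delta_n-\nu$, the sequence $d_n$ successively decreases, increases and decreases. It therefore has at most three sign changes, and three can occur only in the order $+,-,+,-$. If there are at most two, Descartes' rule finishes the proof.

Suppose there are three. Choose $n_1<n_2<n_3$ with $d_{n_1}<0<d_{n_2}$ and $d_{n_3}<0$. There are indices $i\in[n_1,n_2)$ and $k\in[n_2,n_3)$ with $\delta_i>\nu>\delta_k$. So $\sigma_n<0$ for some $n\in[i,k)$, and Lemma 3(a,b) gives $\delta_k>0$.

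It follows that $\nu>0$ and $\delta_i>0$. Lemma 3(a,b) then gives $e_{n_2}<0$. Thus $l_{n_2}<e_{n_2}<0$, and since $\nu>0$ we have $l_n<0$ for all $n\le n_2$. By Lemma 3(c),

$$S_N:=\sum_{n=0}^Np_nd_n>\sum_{n=0}^Np_ne_n>0\qquad(N\le n_2).$$

After $n_2$, the sequence $d_n$ changes sign once, from positive to negative. Hence $S_N$ has at most one sign change. Following a device of Laguerre [13], we apply Descartes' rule to

$$\frac{F}{1-\xi}=\sum_NS_N\xi^N.$$

In this case $F$ has at most one zero. ∎

*Proof of Theorem 3.* Put $X=\vartheta\ln T$ and $Y=\partial_z\ln T$. The quantity $X$ is the mean of $n$ under the positive weights $p_n\xi^n$, and $\vartheta X$ is its variance. So $X$ increases strictly with $M/b$, starting from $0$.

At fixed $z$, the ratio $T(b_1)/T(b_2)$ has logarithmic derivative $X(b_1)-X(b_2)>0$ with respect to $\ln M$. It tends to $1$ as $M\to0$ and to infinity as $b_*\to b_1$. Hence exactly one $M$ gives the ratio $\Phi_1/\Phi_2$, and then $\alpha=T(b_1)/\Phi_1$. Both depend smoothly on $z\in[0,1]$ by the implicit function theorem. This proves statement 1.

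Now fix $0<z<1$ and regard $Y$ as a function of $X$. Since $F/T=Y-\lambda_1X-\lambda_0$, Lemma 2 says that no straight line has triple contact with its graph. Thus $d^2Y/dX^2$ never vanishes. Because $j_0=j_1=0<j_2$, near $X=0$ the function $Y$ is asymptotic to a positive multiple of $X^2$. So $Y$ is strictly convex, with zero value and zero slope at $X=0$.

Along the family of fits,

$$\frac{d\ln\Phi(b)}{dz}=Y-\lambda_1X-\lambda_0,\qquad \lambda_1=-\frac{d\ln M}{dz},\qquad \lambda_0=\frac{d\ln\alpha}{dz}.\tag{5.8}$$

The left side vanishes at $b_1$ and $b_2$, so $\lambda_1X+\lambda_0$ is a chord of the convex graph. Its slope $\lambda_1$ is positive and its intercept $\lambda_0$ is negative. The point corresponding to $b_3$ lies outside the interval between the two intersections, so (5.8) is positive there.

Since $z=1-\varepsilon$, these three signs prove statement 2 on $(0,1)$, and continuity extends it to $[0,1]$. Two systems that agree at $b_1$ and $b_2$ belong to the same family of fits. If they also agree at $b_3$, they have the same $\varepsilon$ and therefore coincide. ∎

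The theorem has three further consequences.

- **The number three is optimal.** If $\varepsilon>0$, lowering $\varepsilon$ gives other systems with $\alpha<1$ that reproduce two given rays exactly. If $\varepsilon=0$ and $\alpha<1$, raising $\varepsilon$ slightly does the same. Only $\varepsilon=0$, $\alpha=1$ is determined by two rays.
- **Two rays give sharp bounds.** Among all fits, the uncharged one has the smallest $M$ and the heaviest string, and the extremal one has the largest $M$ and the largest $\alpha$.
- **Three rays give an exact consistency test.** Data with $\Phi_1>\Phi_2>0$ admit a fit with $\alpha>0$ if and only if the third angle lies in $[\Phi_3(1),\Phi_3(0)]$. The fit is unique, and it is physical precisely when its $\alpha$ is at most $1$.

## 6. Conclusions

The classification of null geodesics into three classes does not by itself fix the effect of charge. The plunging class is divided by a further curve $\chi=\chi_c(\varepsilon)$, across which charge changes from enhancing the winding to suppressing it. The winding has at most one peak as a function of charge. The same is true of the number of polar oscillations of non-vortical rays in the Kerr–Newman spacetime with a string.

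For scattered rays, a change of charge can be hidden by changes of mass and string tension at two impact parameters, but never at three. This holds from the weak-field region up to the photon sphere and includes extremal black holes.

The reversal concerns the whole ray in the extended spacetime, so it is not visible to an exterior observer. Theorem 3 concerns exterior rays, but it assumes exact data with source and observer at infinity. Error estimates, finite distances and the corresponding inverse problem with spin are left open.

## Appendix A

**(1) The sign of $T_q$ at $(m,q)=(2/3,109/1296)$.** Since $m^2>8/27$, $V$ is increasing on $[0,\infty)$, and the turning point is $\rho_b=1/6$. With $\rho=(1+v)/6$,

$$1296R=G(v):=vH(v),\qquad H=76-30v+4v^2+v^3,$$

$$G'(0)-G'(v)=4vN(v),\qquad N=15-3v-v^2.$$

By (4.1), $T_q$ is a positive multiple of

$$I=\int_0^\infty v^{-1/2}NH^{-3/2}\,dv=\int_0^\infty vN\,G^{-3/2}\,dv.$$

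On $[0,2]$ we have $N\ge15-5v$ and $0<H\le76-18v$. The function $(15-5v)(76-18v)^{-3/2}$ first increases and then decreases there. Its minimum on $[0,2]$ is $5/40^{3/2}$, attained at $v=2$. So this interval contributes at least
$$2\sqrt2\cdot\frac{5}{40^{3/2}}=\frac1{8\sqrt5}.$$

On $[2,5/2]$ the integrand is positive. On $[5/2,\infty)$ we use $vN>-G'/4$ and $G(5/2)>100$. The contribution of this interval exceeds $-\frac12G(5/2)^{-1/2}>-1/20$. Hence

$$I>\frac1{8\sqrt5}-\frac1{20}>0.$$

**(2) The threshold $\chi_0$.** Let $q=0$ and $\chi>4/27$, so that $\rho_b=0$. In (4.1) the term containing $V'(\rho)$ is an exact derivative, and we obtain

$$T_q(m,0)=\int_0^\infty\left[V^{-3/2}-(m\rho)^{-3/2}\right]d\rho.$$

Put $\rho=m^{1/3}v$, so that $V=m^{4/3}v(1+v^3-\chi^{-1/3}v)$. The binomial expansion in $\chi^{-1/3}v/(1+v^3)$ converges for $\chi>4/27$, and its terms after the first are positive. Termwise integration by the beta integral gives

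$$T_q(m,0)=\frac{2m^{-5/3}}{3\sqrt\pi}\sum_{k\ge0}t_k\chi^{-k/3},\qquad t_k=\frac1{k!}\Gamma\!\left(\frac{2k-1}6\right)\Gamma\!\left(\frac{2k+5}3\right).$$

Here $t_0<0$ and $t_k>0$ for $k\ge1$, so the sum is strictly decreasing in $\chi$. Tabulated values of $\Gamma$ give, to three decimals,

$$t_0=-6.114,\qquad t_1=6.627,\qquad t_2=1.772,\qquad t_3=0.755.$$

At $\chi=5/2$, the terms $k=1,2,3$ sum to more than $6.14$, so the full sum is positive. For $k\ge1$,

$$\frac{t_{k+3}}{t_k}=\frac{(2k-1)(2k+5)(2k+8)}{54(k+1)(k+2)(k+3)}<\frac4{27}.$$

At $\chi=3$, the terms $k=1,2,3$ sum to less than $5.70$. All the positive terms therefore sum to less than $5.70/(1-4/81)<6$, and the full sum is negative. Thus the root is unique and $5/2<\chi_0<3$.

## Appendix B

We prove Lemma 3. Primes denote $d/dz$, and $w=z(1-z)$. All the functions $j_n$, $g$ and $\gamma$ are smooth on $[0,1]$.

**(1) Monotonicity of $j_n$.** The number $zj_n$ is the mean of $k$ when $k$ is weighted by the term of degree $k$ in $J_n(z)$. The ratio of the coefficients of degrees $k+1$ and $k$ is

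$$\frac{(n-2k)(n-2k-1)}{2(k+1)(n+2+2k)},$$

which is nondecreasing in $n$ for $n\ge2k$. The weights are thus ordered by likelihood ratio, and so

$$0\le j_n\le j_{n+1}.\tag{B.1}$$

**(2) Equations for the differences.** The hypergeometric equation for (4.6) is equivalent to

$$w(j_n'+j_n^2)+\left[1-\tfrac32z+n\left(\tfrac12+z\right)\right]j_n=\tfrac14n(n-1).\tag{B.2}$$

Using $z=(s^2-1)/8$ and $d/dz=(4/s)\,d/ds$, one verifies

$$wg^2+\left(\tfrac12+z\right)g=\tfrac14,\qquad 2wg+\tfrac12+z=\tfrac s2,\qquad wg'+\left(1-\tfrac32z\right)g+\tfrac s2\gamma=-\tfrac14,$$

$$w(\gamma'+\gamma^2)+\left(1-\tfrac32z\right)\gamma=U:=\frac{3(s+3)(3s-5)}{16s^4}.$$

Put $\tau_n=\sigma_{n+1}-\sigma_n$, and let $e_n^{(k)}$ denote $e_n,\delta_n,\sigma_n,\tau_n$ for $k=0,1,2,3$. Substituting $j_n=ng+\gamma+e_n$ in (B.2) and taking successive differences in $n$ gives

$$\begin{aligned}we_n'+P_n^{(0)}e_n&=-U,\\ w\delta_n'+P_n^{(1)}\delta_n&=-\tfrac s2\,e_n,\\ w\sigma_n'+P_n^{(2)}\sigma_n&=-(s+2w\delta_n)\,\delta_n,\\ w\tau_n'+P_n^{(3)}\tau_n&=-3\left(\tfrac s2+2w\delta_{n+1}\right)\sigma_n,\end{aligned}\tag{B.3}$$

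where

$$P_n^{(k)}=1-\tfrac32z+2w\gamma+\tfrac12(n+k)s+w\left(2e_{n+k}-e_n^{(k)}\right).$$

At $z=0$ we have $P_n^{(k)}=1+(n+k)/2>0$. Moreover, by (B.1),

$$\tfrac s2+2w\delta_n=\tfrac12+z+2w(j_{n+1}-j_n)>0.$$

Hence the last three right-hand sides in (B.3) are negative multiples of $e_n$, $\delta_n$ and $\sigma_n$, respectively.

**(3) Proof of (a) and (b).** Say that a function has *threshold* $\zeta\in(0,1]$ if it is positive on $(0,\zeta)$ and negative on $(\zeta,1)$.

Suppose that $y$ and $P$ are smooth on $[0,1]$, that $P(0)>0$, and that $wy'+Py$ has threshold $\zeta$. The integrating factor $W=\exp\int(P/w)\,dz$ tends to $0$ as $z\to0$, and $(Wy)'=W(wy'+Py)/w$. So $Wy$ starts from $0$, increases on $(0,\zeta)$ and decreases on $(\zeta,1)$. Therefore $y$ has a threshold $\zeta'\ge\zeta$, and $\zeta'>\zeta$ if $\zeta<1$.

The function $-U$ has threshold $2/9$. Applying the preceding observation to the four equations (B.3) in turn, we find that the functions $y_n^k=(-1)^ke_n^{(k)}$ have thresholds

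$$\zeta_n^0\le\zeta_n^1\le\zeta_n^2\le\zeta_n^3.$$

Each inequality is strict when its left side is less than $1$. This proves (b).

For (a), let $k\le2$ and suppose $\zeta_n^k<1$. At $z=\zeta_n^k$ we have $y_n^k=0$ and $y_n^{k+1}>0$, so $y_{n+1}^k=y_n^k-y_n^{k+1}<0$. Hence $\zeta_{n+1}^k<\zeta_n^k$, which proves (a).

**(4) Proof of (c).** First, $e_0=-\gamma\ge1/9$. Next, $4s\le s^2+4$ gives

$$U=\frac{3(3s^2+4s-15)}{16s^4}\le\frac{3(4s^2-11)}{16s^4}\le\frac3{44}.$$

Let $n\ge1$, and suppose the minimum of $e_n$ on $[0,1]$ is negative. At the minimum $we_n'=0$, whether it is an interior point or an endpoint. At that point we also have

$$P_n^{(0)}=w(2j_n-e_n)+1-\tfrac32z+n\left(\tfrac12+z\right)\ge\min\left(\frac{n+2}2,\frac{3n-1}2\right)\ge\frac{n+1}2.$$

The first equation of (B.3) therefore gives

$$e_n\ge-\frac3{22(n+1)}\qquad(n\ge1).$$

The generating function of the Catalan numbers gives $\sum_{n\ge1}\binom{2n}{n}4^{-n}/(n+1)=1$. Together with (4.8), this yields

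$$\sum_{n=0}^Np_ne_n\ge\frac\pi9-\frac3{11}>0.\qquad∎$$
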